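\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A bound for stable extensions]{A sharp bound for stable extensions of
vector bundles on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14F06; Secondary: 14J60, 13D02}

\keywords{Vector bundle, projective space, stable extension, monad, minimal
complex}

\begin{abstract}
Coand\u{a} (2010) proved that the vector bundles on $\PP^n$ which extend stably
to every larger projective space are exactly the cohomology bundles of free
monads. We give a short proof, which consists in making one row and one column
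of a minimal free complex vanish. It also yields a sharp linear bound: if $E$
extends stably to $\PP^{n+m}$ and $\HH^i_*(E)\neq 0$ for some $1<i<n-1$, then
$m\leq \dim \HH^{i-1}_*(E)+\dim \HH^{i+1}_*(E)$.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of any characteristic, and we fix
$n\geq 2$. For $m\geq 1$, put
\[
S=k[X_0,\dots,X_n],\qquad T=k[Y_1,\dots,Y_m],\qquad R=S\otimes_kT,
\]
and identify $\PP^n=\operatorname{Proj}S$ with the subspace
$L=\{Y_1=\dots=Y_m=0\}$ of $\PP^{n+m}=\operatorname{Proj}R$. A vector bundle is
\emph{split} if it is a direct sum of line bundles. Following Horrocks
\cite{ho2}, we say that a vector bundle $E$ on $\PP^n$ \emph{extends stably} to
$\PP^{n+m}$ if $F|L\simeq E\oplus A$ for a vector bundle $F$ on $\PP^{n+m}$ and
a split bundle $A$. It \emph{extends} if one can take $A=0$, and it is
\emph{infinitely stably extendable} if it extends stably for all $m$. We write
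$\HH^i_*(E)=\bigoplus_{d\in\mathbb Z}\HH^i(E(d))$ and $\hh^i=\dim_k\HH^i$.

Only split bundles extend for all $m$: this is the Babylonian tower theorem
\cite{bvv}, \cite{tyu}, \cite{sat}. Its stable counterpart involves \emph{free
monads}. These are complexes
$K^{-1}\xrightarrow{\alpha}K^0\xrightarrow{\beta}K^1$ of split bundles with
$\alpha$ injective and $\beta$ surjective on every fibre. The \emph{cohomology}
of the monad is the vector bundle
$\operatorname{Ker}\beta/\operatorname{Im}\alpha$.

\begin{theorem}[Coand\u{a} \cite{coa}, Theorem 1]\label{main}
Let $E$ be a vector bundle on $\PP^n$. Each of the following properties implies
the other two:
\begin{enumerate}
\item[(i)] $\HH^i_*(E)=0$ whenever $1<i<n-1$;
\item[(ii)] some free monad on $\PP^n$ has cohomology $E$;
\item[(iii)] $E$ extends stably to $\PP^{n+m}$ for every $m\geq1$.
\end{enumerate}
\end{theorem}

The difficult implication is (iii)$\Rightarrow$(i). Horrocks \cite{ho2} proved
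it when $\HH^1_*(E)$ and $\HH^1_*(E^*)$ vanish. The only earlier proof of the
general case known to us is that of \cite{coa}. There, generators of
$\HH^1_*(E)$ are lifted through the infinitesimal neighbourhoods of $L$, modulo
a recursively constructed ideal of obstructions, and then to a subspace
$P\supset L$ of dimension $n+1$. The same is done for $E^*$, a semicontinuity
argument provides a $P$ that serves for both, and the resulting vanishing is
carried up and down a flag of subspaces. The lifting technique comes from
Coand\u{a} and Trautmann \cite{ctr}, and is used again in \cite{co2}.

In this note we dispense with these steps and prove directly the following
inequality, which appears to be new.

\begin{theorem}\label{bound}
Suppose that a vector bundle $E$ on $\PP^n$ extends stably to $\PP^{n+m}$. If
$1<i<n-1$ and $\HH^i(E(d))\neq0$, then
\[
m\ \leq\ \sum_{a>d}\hh^{i-1}(E(a))+\sum_{a<d}\hh^{i+1}(E(a)).
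\]
\end{theorem}

This bound is linear in the cohomology of $E$, whereas the estimate of
\cite{coa} is quadratic, and it is attained for all $n$, $i$ and $m$
(Example~\ref{sharp}). At the end of the note we also recover the effective
tower theorem of \cite{coa}, together with a linear variant.

We keep one idea from \cite{ctr} and \cite{coa}: the subspace $P$ is found as a
common zero of fewer than $m$ forms in $Y_1,\dots,Y_m$. Here these forms are
simply matrix entries of a complex of free $T$-modules. To construct the
complex we combine two classical devices: Horrocks' description of the
cohomology of a bundle by a free complex \cite{ho1}, and the removal of trivial
summands from a free complex. The result plays the same role as the complex in
the proof of the base change theorems \cite[\S5]{mum}.

A linear subspace $P\supseteq L$ of $\PP^{n+m}$ is cut out by linear forms lying
in $T$. Let $T_P$ be the quotient of $T$ by these forms; thus $T_L=T/T_+=k$.
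Every $y\in k^m\setminus\{0\}$ determines such a subspace of dimension $n+1$,
the span $P(y)$ of $L$ and the point $[0:y]$. One has $T_{P(y)}\simeq k[t]$, a
form $f\in T$ being sent to $f(y)t^{\deg f}$.

\begin{lemma}\label{complex}
For every vector bundle $F$ on $\PP^{n+m}$ there is a complex
$(M^\bullet,\partial)$ of graded free $T$-modules, with $\partial$ preserving
degrees, such that:
\begin{enumerate}
\item[(a)] $\HH^j(M^\bullet\otimes_TT_P)\simeq\HH^j_*(F|P)$ for $0<j<n$ and for
every linear subspace $P\supseteq L$, compatibly with the gradings and with
restriction from $P$ to $L$;
\item[(b)] $\partial M^\bullet\subseteq T_+M^\bullet$.
\end{enumerate}
In particular, $M^j\otimes_Tk\simeq\HH^j_*(F|L)$ for $0<j<n$.
\end{lemma}

\begin{proof}
Every vector bundle $Z$ is a subbundle of a split bundle, because $Z^*(a)$ is
globally generated for $a\gg0$. Starting from $Z^0=F$, we thus obtain exact
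sequences of vector bundles
\[
0\longrightarrow Z^j\longrightarrow G^j\longrightarrow Z^{j+1}\longrightarrow0
\qquad(j\geq0)
\]
with $G^j$ split, hence a complex $C^\bullet=\HH^0_*(G^\bullet)$ of graded free
$R$-modules. The sequences remain exact on $P$. Moreover
$\HH^0_*(G^j|P)=C^j\otimes_TT_P$, and $\HH^q_*(G^j|P)=0$ for $0<q<n$. For
$0<j<n$ the connecting maps therefore give
\begin{align*}
\HH^j(C^\bullet\otimes_TT_P)
&=\operatorname{Coker}\bigl(\HH^0_*(G^{j-1}|P)\to\HH^0_*(Z^j|P)\bigr)\\
&\simeq\HH^1_*(Z^{j-1}|P)\simeq\dots\simeq\HH^j_*(Z^0|P).
\end{align*}
So $C^\bullet$, regarded as a complex of free $T$-modules, satisfies (a).

To obtain (b), choose in $C^j\otimes_Tk$ a graded complement $W^j$ of the
cycles, and choose in the cycles a graded complement $U^j$ of the boundaries.
Then $\partial$ is injective on $W^j$ and
\[
C^j\otimes_Tk=\partial W^{j-1}\oplus U^j\oplus W^j .
\]
Lift homogeneous bases of $U^j$ and $W^j$ to families $u^j$ and $w^j$ of
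homogeneous elements of $C^j$. By the graded Nakayama lemma,
$(\partial w^{j-1},u^j,w^j)$ is a $T$-basis of $C^j$. (The rank is infinite,
but the grading is bounded below, with finite-dimensional pieces. So the family
generates by induction on the degree, and it is independent by a dimension count
in each degree.)

The members $w$ of all the $w^j$, together with their images $\partial w$, span
a subcomplex $D^\bullet$, which is the direct sum of the complexes
$Tw\xrightarrow{\sim}T\partial w$. Put $M^\bullet=C^\bullet/D^\bullet$, so that
$M^j$ is free on $u^j$. For every $P$, the complex $D^\bullet\otimes_TT_P$ is an
acyclic subcomplex of $C^\bullet\otimes_TT_P$, hence $M^\bullet$ inherits (a).
It satisfies (b) because the members of $u^j$ are cycles modulo $T_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $F|L\simeq E\oplus A$ with $A$ split, and take $M^\bullet$ as in
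Lemma~\ref{complex}. For $j=i-1,\,i,\,i+1$ we have $0<j<n$, so a homogeneous
basis of $M^j$ has exactly $\hh^j(E(a))$ elements of degree $a$. Fix such bases,
and let $e$ be a basis element of $M^i$ of degree $d$. Consider the row and the
column belonging to $e$ in the matrices of
\[
M^{i-1}\xrightarrow{\ \partial\ }M^i\xrightarrow{\ \partial\ }M^{i+1},
\]
that is:
\begin{itemize}
\item for each basis element $e'$ of $M^{i-1}$, the coefficient of $e$ in
$\partial e'$, a form of degree $\deg e'-d$;
\item for each basis element $e''$ of $M^{i+1}$, the coefficient of $e''$ in
$\partial e$, a form of degree $d-\deg e''$.
\end{itemize}
By (b), only the entries of positive degree can be nonzero. Their number is the
right-hand side of the asserted inequality.

If this number is less than $m$, then all these entries vanish at some
$y\in k^m\setminus\{0\}$. Let $P=P(y)$. In the complex $M^\bullet\otimes_TT_P$
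of free $k[t]$-modules, $e$ is now a cycle, while the coefficient of $e$ in any
boundary is zero. By (a), the cycle $t^se$ defines a nonzero element of
$\HH^i((F|P)(d+s))$ for every $s\geq0$. This contradicts Serre's vanishing
theorem.
\end{proof}

Theorem~\ref{main} now follows. We include its two easier implications for
completeness. The argument for (i)$\Rightarrow$(ii) is due to Horrocks (see
\cite{bah}), and the one for (ii)$\Rightarrow$(iii) is the construction of
\cite{coa}, performed for $m$ variables at once.

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii) By Serre vanishing and duality, $\HH^j_*(E)$ is
finite-dimensional for $0<j<n$. Choose generators $\xi_s\in\HH^1(E(a_s))$ of
$\HH^1_*(E)$, finite in number, and put $K^1=\bigoplus_s\OO(-a_s)$. The $\xi_s$
define an extension $0\to E\to Q\to K^1\to0$ whose connecting map
$\HH^0_*(K^1)\to\HH^1_*(E)$ is onto. Together with (i), this gives
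$\HH^j_*(Q)=0$ for $1\leq j\leq n-2$.

Next, generators of $\HH^0_*(Q)$ define an exact sequence of vector bundles
$0\to K^{-1}\to K^0\to Q\to0$ with $K^0$ split and $\HH^1_*(K^{-1})=0$. For
$2\leq j\leq n-1$ we have $\HH^j_*(K^{-1})\simeq\HH^{j-1}_*(Q)=0$. By Horrocks'
criterion \cite{ho1}, a vector bundle on $\PP^n$ with $\HH^j_*=0$ for all
$0<j<n$ is split. Hence $K^{-1}\to K^0\to K^1$ is a free monad, and its
cohomology is $\operatorname{Ker}(Q\to K^1)=E$.

(ii)$\Rightarrow$(iii) The maps $\alpha$ and $\beta$ of a free monad
$K^\bullet$ with cohomology $E$ are matrices over $S\subset R$. They therefore
define maps between the split bundles $\widetilde K^j$ on $\PP^{n+m}$ having the
same twists as the $K^j$. Form the complex
\[
\widetilde K^{-1}\xrightarrow{\ \alpha'\ }
\widetilde K^{-1}(1)^{\oplus m}\oplus\widetilde K^0\oplus
\widetilde K^1(-1)^{\oplus m}\xrightarrow{\ \beta'\ }\widetilde K^1,
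\]
where $\alpha'=(Y_1,\dots,Y_m,\alpha,0)^{\mathrm t}$ and
$\beta'=(0,\beta,Y_1,\dots,Y_m)$. On each fibre $\alpha'$ is injective and
$\beta'$ is surjective: this is ensured by $\alpha$ and $\beta$ at the points of
$L$, and by the $Y_j$ elsewhere. The cohomology is thus a vector bundle, and its
restriction to $L$ is $K^{-1}(1)^{\oplus m}\oplus E\oplus K^1(-1)^{\oplus m}$.

(iii)$\Rightarrow$(i) If $\HH^i(E(d))\neq0$ with $1<i<n-1$, then the sums in
Theorem~\ref{bound} are finite and independent of $m$. So $E$ does not extend
stably to $\PP^{n+m}$ for large $m$.
\end{proof}

\begin{example}\label{sharp}
Let $1<i<n-1$ and $E=\Omega^i_{\PP^{n+m}}|L$. From
$\Omega^1_{\PP^{n+m}}|L\simeq\Omega^1_L\oplus\OO_L(-1)^{\oplus m}$ we get
$E\simeq\bigoplus_{q=0}^{i}\Omega_L^{i-q}(-q)^{\oplus\binom mq}$. Hence
$\hh^i(E)=1$, the module $\HH^{i-1}_*(E)$ is $k^m$ placed in degree $1$, and
$\HH^{i+1}_*(E)=0$. So equality holds in Theorem~\ref{bound}, with $d=0$.
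\end{example}

We conclude with the effective tower theorem (for other estimates, see
\cite{fle} and \cite{ctr}). Let $\mu_a$ be the number of minimal generators of
degree $a$ of the $S$-module $\HH^1_*(E)$, and put
$c(E)=\sum_{a>b}\mu_a\hh^2(E(b))$. Case (2) below is \cite[Theorem 7]{coa}. As
in that paper, we use Horrocks' hyperplane argument \cite{ho2} and the following
theorem of Mohan Kumar, Peterson and Rao \cite{mpr}: a vector bundle on $\PP^N$
of rank less than $N-1$, with $\HH^j_*=0$ for $1<j<N-1$, is split.

\begin{theorem}\label{tower}
Let $n\geq4$, and let $E$ be a vector bundle of rank $r$ on $\PP^n$ which
extends to $\PP^{n+m}$, where $m>r-n+1$. Then $E$ is split in each of the
following cases:
\begin{enumerate}
\item[(1)] $m>\dim_k\HH^{i-1}_*(E)+\dim_k\HH^{i+1}_*(E)$ for all $i$ with
$1<i<n-1$;
\item[(2)] $m>\max\bigl(c(E),\,c(E^*),\,n-4\bigr)$.
\end{enumerate}
\end{theorem}

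\begin{proof}
Let $F|L\simeq E$. By \cite{mpr}, it suffices to show that $\HH^j_*(F)=0$ for
$2\leq j\leq n+m-2$.

Consider first a vector bundle $V$ on $\PP^N$, a hyperplane $\Pi=\{\ell=0\}$,
and an index $1\leq j\leq N-2$. Multiplication by $\ell$ is nilpotent on
$\HH^j_*(V)$ and on $\HH^{j+1}_*(V)$. If $\HH^j_*(V)\to\HH^j_*(V|\Pi)$ is onto,
then $\ell$ is injective on $\HH^{j+1}_*(V)$, so this module is zero. If
$\HH^j_*(V|\Pi)=0$, then in addition $\ell$ is surjective on $\HH^j_*(V)$, which
is therefore zero as well. Thus vanishing on $\Pi$ in a range $2\leq j\leq q$,
where $2\leq q\leq N-2$, implies vanishing on $\PP^N$ in the range
$2\leq j\leq q+1$.

In case (1), Theorem~\ref{bound} gives vanishing on $L$ for $2\leq j\leq n-2$,
and we apply this observation $m$ times.

In case (2), take $M^\bullet$ as in Lemma~\ref{complex}, and lift minimal
homogeneous $S$-generators of $\HH^1_*(E)\simeq M^1\otimes_Tk$ to homogeneous
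elements $x_s\in M^1$. By (b), the $\partial x_s$ have altogether at most
$c(E)<m$ nonzero coordinates, and these are forms of positive degree. Let
$y\neq0$ be a common zero, and put $P=P(y)$. The $x_s$ become cycles in
$M^\bullet\otimes_TT_P$, so the $S$-linear map $\HH^1_*(F|P)\to\HH^1_*(E)$ is
onto. Hence $\HH^2_*(F|P)=0$, and then $\HH^j_*(F)=0$ for $2\leq j\leq m+1$. The
same reasoning for $F^*$, with Serre duality, covers $n-1\leq j\leq n+m-2$.
Since $m\geq n-3$, the two ranges leave no gap.
\end{proof}

\end{document}
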